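\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\diam}{\operatorname{diam}}

\title[A short proof of restriction bounds for orthonormal systems]{A Short Proof of the Sharp Spectral-Cluster Restriction Bounds for Orthonormal Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\Sigma$ be a submanifold of a compact Riemannian manifold of dimension $d$. Jian, Wang and Xi proved $L^{p/2}(\Sigma)$ bounds, with the optimal summability exponent, for densities of orthonormal systems in a spectral cluster. We give a short proof of their theorem, including its logarithm-free refinements and its sharpness. All the upper bounds come from one inequality, obtained by cutting the kernel of a smoothed spectral projector at a single distance. We assume no restriction estimate for individual eigenfunctions and use no interpolation of Schatten classes. The argument also removes the logarithmic loss at the optimal summability exponent in codimension two when $p>2$, and for hypersurfaces when $\frac{2d}{d-1}<p<4$.
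\end{abstract}
\maketitle

\section{Introduction}

An eigenfunction of the Laplacian describes one quantum particle of definite energy. Non-interacting fermions occupy orthonormal states $f_j$, and their distribution in space is $\sum_j|f_j|^2$. Since the work of Lieb and Thirring \cite{LT75}, it has been understood that such a density is more spread out than the triangle inequality predicts. Frank and Sabin \cite{FS17b} quantified this effect for spectral clusters on a compact manifold, and Jian, Wang and Xi \cite{JWX25} did so for their restrictions to submanifolds. The purpose of this paper is to give a simpler proof of the latter result.

We begin with the case of one particle. Let $(M,g)$ be a closed connected Riemannian manifold of dimension $d\ge2$, and let $\Sigma\subset M$ be a compact smooth embedded submanifold, possibly with boundary, of dimension $1\le k\le d-1$. Put $p_c=\frac{2d}{d-1}$ and, for $2\le p\le\infty$,
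\[
\delta(k,d,p)=\begin{cases}
\dfrac{d-1}{4}-\dfrac{d-2}{2p},& k=d-1\text{ and } p\le p_c,\\[8pt]
\dfrac{d-1}{2}-\dfrac kp,&\text{otherwise.}
\end{cases}
\]
By Burq--G\'erard--Tzvetkov \cite{BGT07} and Hu \cite{Hu09}, a normalized eigenfunction of frequency $\lambda$ has $L^p(\Sigma)$ norm $O(\lambda^{\delta(k,d,p)})$, apart from a factor $(\log\lambda)^{1/2}$ when $(p,k)=(2,d-2)$. Wang and Zhang removed this factor under geometric assumptions \cite{WZ21}, and recently showed that it cannot be dropped in general \cite{WZ26}.

For $\lambda\ge2$, let $E_\lambda$ be the span of the eigenfunctions of $\sqrt{-\Delta_g}$ with eigenvalues in $I_\lambda=[\lambda,\lambda+1)$. Let $\{f_j\}_{j\in J}\subset E_\lambda$ be orthonormal in $L^2(M)$, and let $t=\{t_j\}_{j\in J}\subset\mathbb C$. The $f_j$ need not be eigenfunctions. The exponents found in \cite{JWX25} are as follows.
\[
\renewcommand{\arraystretch}{1.5}
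\begin{array}{l|c|c}
 &\alpha(k,d,p)&h(k,d,p)\\ \hline
d=2,\ k=1&\max\{2,\frac p2\}&\min\{\frac12,\frac2p\}\\
k\le d-3&\frac p2&0\\
k=d-2&\frac p2&\frac2p\\
k=d-1\ge2,\quad 2\le p<p_c&\frac{2p}{p+2}&0\\
k=d-1\ge2,\quad p_c\le p\le4&\frac{2p(d-2)}{4d-p-4}&\frac{2d-p}{p(d-2)}\\
k=d-1\ge2,\quad 4<p\le\infty&\frac p2&\frac2p
\end{array}
\]

\begin{theorem}[Jian--Wang--Xi \cite{JWX25}]\label{thm:main}
For $2\le p\le\infty$ and $1\le\alpha\le\alpha(k,d,p)$,
\begin{equation}\label{main}
\Biggl\|\sum_{j\in J}t_j|f_j|^2\Biggr\|_{L^{p/2}(\Sigma)}
\le C(\log\lambda)^{h(k,d,p)}\lambda^{2\delta(k,d,p)}\|t\|_{l^\alpha(J)},
\end{equation}
where $C$ depends only on $M$, $g$, $\Sigma$, $p$ and $\alpha$. If $\alpha<\alpha(k,d,p)$, the logarithm may be omitted in each of the following cases:
\[
k=d-2,\ p>2;\qquad d=2,\ p\ne4;\qquad k=d-1\ge2,\ p>4.
\]
For every $k$, $d$ and $p$, neither can $\alpha(k,d,p)$ be increased nor $\delta(k,d,p)$ decreased in general, whatever power of $\log\lambda$ is allowed.
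\end{theorem}

The same proof gives the following improvement, which we have not seen stated before.

\begin{theorem}\label{thm:extra}
Let $d\ge3$ and $\alpha=\alpha(k,d,p)$. Then \eqref{main} holds without the logarithm if $k=d-2$ and $p>2$, or if $k=d-1$ and $p_c<p<4$. If $k=d-1$ and $p=p_c$, the exponent $h=1$ may be replaced by $1-\frac1{2d}$.
\end{theorem}

The only earlier proof of Theorem \ref{thm:main} known to us is the original one. It converts \eqref{main} into Schatten norm bounds and imports from \cite{BGT07} both the asymptotic expansion of a $TT^*$ kernel and the operator bounds for its dyadic pieces. These are combined by repeated complex interpolation in Schatten classes. Surfaces are treated separately, with Russo's Hausdorff--Young inequality. Sharpness uses lower bounds for spherical harmonics from \cite{FS17b} and the orthogonalization of a family of zonal functions.

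We instead cut the kernel once. The part near the diagonal is estimated in operator norm, and the rest in $L^2(\Sigma\times\Sigma)$. This gives Proposition \ref{prop:key}, and the upper bounds follow by choosing where to cut and applying H\"older's inequality or the Marcinkiewicz theorem. The operator norm bound, which contains the $L^2$ estimates of \cite{BGT07}, is proved here as well. We write the kernel as a superposition of the functions $e^{i\zeta d_g(x,y)^2}$. Unlike $d_g$, the phase $d_g^2$ is smooth and nondegenerate near the diagonal of $\Sigma\times\Sigma$, so no rescaling or freezing of variables is needed. Besides the Marcinkiewicz theorem, the upper bounds rest on three textbook results: the Hadamard parametrix, the Fourier decay of the measure on a sphere, and H\"ormander's $L^2$ theorem for one fixed phase. For sharpness, a dimension count replaces the two constructions mentioned above.

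Several of the ideas have precedents. The passage from $B^*B$ to $BB^*$ in Proposition \ref{prop:key} is the mechanism of the duality principle of Frank and Sabin \cite{FS17a}. Splitting an operator into a bounded part and a Hilbert--Schmidt part goes back to Cwikel \cite{Cwi77}. Hadama and Toyoshima \cite{HT26} use such a splitting, into near and far times, for orthonormal Strichartz estimates. Optimizing a cut to get a restricted weak type bound is Bourgain's device \cite{Bou85}, and real interpolation was applied to orthonormal systems in \cite{BHLNS19}. Our form of the parametrix appears in \cite{WZ21,WZ26}. Restriction bounds are derived from propagator estimates by Tacy \cite{Tac10}, and Z.~Zhang \cite{Zha25} applies the oscillatory $L^2$ estimate to the Schr\"odinger kernel restricted to a curve. From \cite{JWX25} we keep the use of Young's inequality for $p\ge4$ and the second example of Section \ref{sec:sharp}.

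Section \ref{sec:weak} normalizes the problem and recalls the interpolation theorem. Section \ref{sec:kernel} proves the kernel bounds and the key inequality. The upper bounds in both theorems are deduced in Sections \ref{sec:high} and \ref{sec:one}, and Section \ref{sec:sharp} contains the examples.

\subsection*{Notation}
The constants implicit in $\lesssim$, $\sim$ and $O(\cdot)$ may depend on $M$, $g$, $\Sigma$, the exponents and fixed auxiliary functions, but on nothing else. Primes on exponents denote H\"older conjugates, and $\widehat\psi(v)=\int\psi(t)e^{-itv}\,dt$. Distances and diameters refer to the distance $d_g$ of $M$. The induced measure $\sigma$ on $\Sigma$ satisfies
\begin{equation}\label{volume}
\sigma(Q)\lesssim\min\{1,\diam Q\}^k\qquad\text{for Borel sets }Q\subset\Sigma.
\end{equation}

\section{Restricted weak type estimates}\label{sec:weak}

Fix $\lambda$ and the system $\{f_j\}$, and set
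\[
q=\frac p2,\qquad \mu=\lambda^k\sigma,\qquad \rho_t=\lambda^{1-d}\sum_{j\in J}t_j|f_j|^2.
\]
From now on $\|\cdot\|_q$ is the norm of $L^q(\Sigma,\mu)$ for functions and of $l^q(J)$ for sequences. The left side of \eqref{main} equals $\lambda^{d-1-k/q}\|\rho_t\|_q$, so \eqref{main} reads
\begin{equation}\label{goal}
\|\rho_t\|_q\lesssim(\log\lambda)^{h}\,\Lambda\,\|t\|_\alpha,\qquad
\Lambda=\begin{cases}\lambda^{\frac12(1-\frac d{q'})},&k=d-1\text{ and }p<p_c,\\ 1,&\text{otherwise.}\end{cases}
\end{equation}
Since $|\rho_t|\le\rho_{|t|}$, we may assume $t_j\ge0$. The estimate for one value of $\alpha$ implies it for all smaller values.

For a nonempty $J_0\subset J$ and a set $\Omega\subset\Sigma$ of positive measure, we always write
\[
N=\#J_0,\qquad m=\mu(\Omega),\qquad S=\int_\Omega\rho_{\mathbf 1_{J_0}}\,d\mu.
\]
Call $(\alpha,q)$ a \emph{weak pair with constant $A$} if $1\le\alpha\le q<\infty$ and
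\[
S\lesssim A\,N^{1/\alpha}m^{1/q'}\qquad\text{for all }J_0\text{ and }\Omega.
\]
Taking $\Omega$ to be a superlevel set shows that the linear map $t\mapsto\rho_t$ is then of restricted weak type $(\alpha,q)$. The off-diagonal Marcinkiewicz theorem, together with the inclusion $l^\alpha\subset l^{\alpha,q}$ for $\alpha\le q$, therefore takes the following form.

\begin{lemma}[{\cite[Theorem 1.4.19]{Gra14}}]\label{lem:marc}
Let $(\alpha_i,q_i)$, $i=0,1$, be weak pairs with constants $A_i$, where $\alpha_0\ne\alpha_1$ and $q_0\ne q_1$. If $0<\theta<1$ and
$(\frac1\alpha,\frac1q)=(1-\theta)(\frac1{\alpha_0},\frac1{q_0})+\theta(\frac1{\alpha_1},\frac1{q_1})$, then
\[
\|\rho_t\|_q\lesssim A_0^{1-\theta}A_1^\theta\,\|t\|_\alpha.
\]
\end{lemma}

\section{Smoothed projection operators}\label{sec:kernel}

The codimension enters through the function
\[
L(R)=\int_0^R(1+v)^{-\frac{d-k}2}\,dv,\qquad R\ge0.
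\]
It is increasing, $L(R)/R$ is decreasing, and $L(R)\gtrsim\min\{R,1\}$.

On the diagonal of $\Sigma\times\Sigma$, the mixed Hessian of $d_g(x,y)^2$ is $-2$ times the induced metric. Fix $0<\epsilon<1$ so small that $3\epsilon$ is less than the injectivity radius of $M$ and this Hessian is nondegenerate wherever $d_g\le2\epsilon$. An \emph{amplitude} will mean a fixed function $a\in C^\infty(M\times M)$ vanishing where $d_g>2\epsilon$.

H\"ormander's theorem \cite[Theorem 2.1.1]{Sog17} states that the operator with kernel $be^{i\zeta\phi}$ has norm $O(|\zeta|^{-k/2})$ on $L^2(\mathbb R^k)$, provided $b\in C_0^\infty(\mathbb R^{2k})$, $\phi$ is smooth and real, and $\det\partial_x\partial_y\phi\ne0$ on the support of $b$. We identify operators with their kernels. A finite partition of unity, after extending $\Sigma$ slightly if it has a boundary, gives for each amplitude
\begin{equation}\label{horm}
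\bigl\|a\,e^{i\zeta d_g^2}\bigr\|_{L^2(\sigma)\to L^2(\sigma)}\lesssim|\zeta|^{-k/2},\qquad\zeta\in\mathbb R\setminus\{0\}.
\end{equation}
The spectral projector is modeled on the Fourier transform of the sphere, for which we have \cite[Theorem 1.2.1]{Sog17}
\begin{equation}\label{decay}
\Phi(z):=\int_{\mathbb S^{d-1}}e^{iz\omega_1}\,d\omega=O\bigl((1+z)^{-\frac{d-1}2}\bigr),\qquad z\ge0.
\end{equation}

\begin{lemma}\label{lem:model}
Let $a$ be an amplitude, let $\tau,r>0$, and let $Q\subset\Sigma$ have diameter at most $r$. Then $a\,\Phi(\tau d_g)$ has norm $O(\tau^{-k}L(\tau r))$ on $L^2(Q,\sigma)$.
\end{lemma}

\begin{proof}
Let $R=\tau r$. A bounded kernel has norm $O(\sigma(Q))=O(\tau^{-k}R^k)$, which suffices if $R\le1$. Suppose that $R>1$.

We use a form of Sonine's integral for the Bessel function. Take $\psi\in C_0^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and put
\begin{align*}
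\Phi_T(z)&=\frac1\pi\int_{\mathbb R^d}T\widehat\psi\bigl(T(|\xi|^2-1)\bigr)e^{iz\xi_1}\,d\xi\\
&=\frac1{2\pi}\int_0^\infty T\widehat\psi\bigl(T(v-1)\bigr)\,v^{\frac d2-1}\Phi(z\sqrt v)\,dv.
\end{align*}
The first formula shows that $\Phi_1$ is a Schwartz function, and the second that $\Phi_T(z)\to\Phi(z)$ as $T\to\infty$. The Fourier transform of $e^{-it|\xi|^2}$ gives
\begin{equation}\label{sonine}
\Phi_{T_2}(z)-\Phi_{T_1}(z)=\frac1\pi\int_{\mathbb R}\bigl(\psi(t/T_2)-\psi(t/T_1)\bigr)\Bigl(\frac\pi{it}\Bigr)^{\frac d2}e^{i(t+\frac{z^2}{4t})}\,dt,
\end{equation}
where the integrand vanishes near $t=0$.

Let $0\le z\le R\le T$. Take $T_1=T$ and $T_2=2T$ in \eqref{sonine}, and substitute $t=Tv$. The integral is then over $1\le|v|\le4$, and the phase is $T$ times $v+(z/T)^2/(4v)$. There the last function is uniformly smooth and has derivative at least $3/4$. Integration by parts gives $\Phi_{2T}(z)-\Phi_T(z)=O(T^{-k})$. Summing over $T=R,2R,4R,\dots$, we find
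\[
\Phi(z)=\Phi_1(z)+\bigl(\Phi_R(z)-\Phi_1(z)\bigr)+O(R^{-k}),\qquad0\le z\le R.
\]
Insert $z=\tau d_g(x,y)$ with $x,y\in Q$, and multiply by $a$. By Schur's test and \eqref{volume}, the first and last terms give operators of norm $O(\tau^{-k})$. By \eqref{sonine} and \eqref{horm} with $\zeta=\tau^2/(4t)$, the middle term has norm at most a constant times
\[
\int_1^{2R}t^{-\frac d2}\Bigl(\frac{\tau^2}t\Bigr)^{-\frac k2}dt\lesssim\tau^{-k}L(R).\qedhere
\]
\end{proof}

Choose an even Schwartz function $\chi\ge0$ with $\chi\ge1$ on $[-1,1]$ and $\widehat\chi\in C_0^\infty(-\epsilon,\epsilon)$. Let $\{e_i\}$ be an orthonormal basis of eigenfunctions of $\sqrt{-\Delta_g}$, with eigenvalues $\lambda_i$, and define
\[
F(\tau)=\chi(\tau-\lambda)+\chi(\tau+\lambda),\qquad
K(x,y)=\lambda^{1-d}\sum_iF(\lambda_i)e_i(x)\overline{e_i(y)}.
\]
Note that $F\ge\mathbf 1_{I_\lambda}$. Operators built from $K$ will act with respect to $\mu$.

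\begin{lemma}\label{lem:kernel}
For $x,y\in M$,
\begin{equation}\label{pointwise}
|K(x,y)|\lesssim\bigl(1+\lambda d_g(x,y)\bigr)^{-\frac{d-1}2}.
\end{equation}
If $R>0$ and $Q\subset\Sigma$ has diameter at most $R/\lambda$, then
\begin{equation}\label{local}
\|K\|_{L^2(Q,\mu)\to L^2(Q,\mu)}\lesssim L(R).
\end{equation}
\end{lemma}

\begin{proof}
Let $D=\tau^{-1}\partial_\tau$. The Hadamard parametrix \cite[Theorem 3.1.5]{Sog14} provides finitely many amplitudes $a_0,a_1,\dots$ such that, for $|t|<\epsilon$,
\[
\cos\bigl(t\sqrt{-\Delta_g}\bigr)(x,y)=\sum_\nu a_\nu(x,y)\int_{\mathbb R^d}e^{id_g(x,y)\xi_1}\bigl(D^\nu\cos t\tau\bigr)\big|_{\tau=|\xi|}\,d\xi+O(1).
\]
Up to constants, the integrals are the distributions $\partial_tE_\nu$ of \cite{Sog14}, extended evenly in $t$. They are supported where $d_g\le|t|$, which is why the $a_\nu$ may be cut off. Integrating against $\pi^{-1}\widehat\chi(t)\cos\lambda t$ turns $\cos t\tau$ into $F(\tau)$. In polar coordinates we obtain
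\begin{equation}\label{repr}
K=\lambda^{1-d}\sum_\nu\int_0^\infty D^\nu F(\tau)\;\tau^{d-1}a_\nu\Phi(\tau d_g)\,d\tau+O(\lambda^{1-d}).
\end{equation}
Here $|D^\nu F(\tau)|\lesssim(1+|\tau-\lambda|)^{-d-2}$. This is clear for $\tau\ge1$. For $\tau\le1$ it follows by iterating $DF(\tau)=\int_0^1F''(v\tau)\,dv$, an identity valid for all smooth even functions.

Let $r=R/\lambda$. By \eqref{decay} and Lemma \ref{lem:model}, the size of $\tau^{d-1}a_\nu\Phi(\tau d_g)$ and its norm on $L^2(Q,\sigma)$ are $O(G(\tau))$, where respectively
\[
G(\tau)=\tau^{d-1}(1+\tau d_g)^{-\frac{d-1}2}\qquad\text{and}\qquad G(\tau)=\tau^{d-1-k}L(\tau r).
\]
In both cases $G$ increases and $\tau^{-d}G$ decreases, so $G(\tau)\le(1+|\tau-\lambda|)^dG(\lambda)$. Each integral in \eqref{repr} is thus $O(G(\lambda))$ in the corresponding sense. Replacing $\sigma$ by $\mu$ multiplies operator norms by $\lambda^k$, so the sum in \eqref{repr} satisfies \eqref{pointwise} and \eqref{local}. The remainder satisfies \eqref{pointwise} because $d_g$ is bounded, and \eqref{local} because $\lambda^{1-d}\mu(Q)\le\sigma(Q)\lesssim\min\{R,1\}$.
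\end{proof}

Bessel's inequality in $E_\lambda$ and \eqref{pointwise} give
\begin{equation}\label{bessel}
\lambda^{1-d}\sum_{j\in J}|f_j(x)|^2\le K(x,x)\lesssim1,\qquad x\in M.
\end{equation}
This proves \eqref{goal} for $q=\infty$. Integrating over $M$ also shows that $\#J\lesssim\lambda^{d-1}$.

For $2\le s\le\infty$ and $R\ge0$, we measure the tail of $K$ by
\[
\kappa_s(R)=\sup_{x\in\Sigma}\bigl\|K(x,\cdot)\,\mathbf 1_{\{\lambda d_g(x,\cdot)>R\}}\bigr\|_s.
\]
From \eqref{pointwise} and \eqref{volume},
\begin{equation}\label{tail}
\kappa_s(R)\lesssim\begin{cases}(\log\lambda)^{1/2},&k=d-1\text{ and }s=2,\\
(1+R)^{\frac ks-\frac{d-1}2},&\text{otherwise.}\end{cases}
\end{equation}

\begin{prop}\label{prop:key}
Let $t_j\ge0$, and let $V\ge0$ be a bounded measurable function on $\Sigma$. For all $R\ge0$ and $2\le s\le\infty$,
\[
\int_\Sigma V\rho_t\,d\mu\lesssim L(R)\,\|t\|_1\|V\|_\infty+\kappa_s(R)\,\|t\|_2\|V\|_{s'}.
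\]
\end{prop}

\begin{proof}
Let $W=V^{1/2}$, and define $B:E_\lambda\to L^2(\mu)$ by $Bf=\lambda^{(1-d)/2}Wf|_\Sigma$. Since $E_\lambda$ is finite-dimensional and $L^2(\mu)$ is not, there is a polar decomposition $B=U|B|$ with $U$ an isometry. The functions $u_j=Uf_j$ are orthonormal in $L^2(\mu)$, and $B^*u_j=|B|f_j$ has the same norm as $Bf_j$. Since $F\ge\mathbf 1_{I_\lambda}$,
\[
\|Bf_j\|^2=\|B^*u_j\|^2=\lambda^{1-d}\sum_{\lambda_i\in I_\lambda}|\langle Wu_j,e_i\rangle|^2\le\langle KWu_j,Wu_j\rangle,
\]
with inner products in $L^2(\mu)$. Hence
\begin{equation}\label{transfer}
\int_\Sigma V\rho_t\,d\mu\le\sum_jt_j\langle KWu_j,Wu_j\rangle.
\end{equation}

We split $K=K_{\rm near}+K_{\rm far}$, with $K_{\rm near}=0$ if $R=0$. If $R>0$, let $r=R/\lambda$ and assign each point of $\Sigma$ to a closest point of a maximal $r/2$-separated subset of $M$. This partitions $\Sigma$ into Borel cells of diameter at most $r$. Call two cells, possibly equal, neighbors if their distance is at most $r$. Each cell has $O(1)$ neighbors. Let $K_{\rm near}$ equal $K$ on products of neighbors and $0$ elsewhere. Applying \eqref{local} to the union of two neighbors, we get
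\[
|\langle K_{\rm near}u,u\rangle|\lesssim L(3R)\sum_{Q,\tilde Q\text{ neighbors}}\|u\mathbf 1_Q\|_2\|u\mathbf 1_{\tilde Q}\|_2\lesssim L(R)\|u\|_2^2.
\]
So $K_{\rm near}$ contributes $O(L(R)\|t\|_1\|V\|_\infty)$ to \eqref{transfer}.

By the Cauchy--Schwarz and Bessel inequalities, $K_{\rm far}$ contributes at most
\[
\|t\|_2\Bigl(\sum_j\|WK_{\rm far}Wu_j\|_2^2\Bigr)^{\frac12}
\le\|t\|_2\Bigl(\iint V(x)|K_{\rm far}(x,y)|^2V(y)\,d\mu\,d\mu\Bigr)^{\frac12}.
\]
The kernel $|K_{\rm far}|^2$ is symmetric, and its $L^{s/2}(\mu)$ norm in either variable is at most $\kappa_s(R)^2$. By Young's inequality for integral operators \cite[Theorem 0.3.1]{Sog17}, it maps $L^{s'}$ to $L^s$ with at most that norm. The double integral is therefore at most $\kappa_s(R)^2\|V\|_{s'}^2$.
\end{proof}

We use three special cases. Taking $V=1$ and $R=\lambda\diam M$, so that $\kappa_s(R)=0$, gives
\begin{equation}\label{L1}
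\|\rho_t\|_1\lesssim L(\lambda)\|t\|_1.
\end{equation}
Taking $R=0$ and the supremum over $V$ gives
\begin{equation}\label{l2}
\|\rho_t\|_s\lesssim\kappa_s(0)\|t\|_2.
\end{equation}
Taking $t=\mathbf 1_{J_0}$ and $V=\mathbf 1_\Omega$ gives
\begin{equation}\label{sets}
S\lesssim NL(R)+\kappa_s(R)N^{1/2}m^{1/s'}.
\end{equation}

\section{Proof in codimension at least two}\label{sec:high}

Let $k\le d-2$. The case $q=1$ of \eqref{goal} is \eqref{L1}, since $L(\lambda)\lesssim\log\lambda$ for $k=d-2$ and $L(\lambda)\lesssim1$ for $k\le d-3$.

Let $1<q<\infty$. We have $L(R)\le\log(1+R)$ and $\kappa_2(R)\lesssim R^{-1/2}$. If $m\ge N$, then \eqref{sets} with $s=2$ and $R=m/N$ yields
\[
S\lesssim N\log(1+m/N)+N\lesssim N(m/N)^{1/q'}.
\]
If $m<N$, the same final bound follows from \eqref{bessel}, which gives $S\lesssim m$. Thus $(q,q)$ is a weak pair with constant $1$ for every $1<q<\infty$. By Lemma \ref{lem:marc},
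\[
\|\rho_t\|_q\lesssim\|t\|_q,\qquad1<q<\infty.
\]
This proves all the upper bounds of Theorems \ref{thm:main} and \ref{thm:extra} for $k\le d-2$.\qed

\section{Proof in codimension one}\label{sec:one}

Let $k=d-1$, so that $L(R)\le2R^{1/2}$. By \eqref{L1}, $(1,1)$ is a weak pair with constant $\lambda^{1/2}$. For $0<\beta\le1$, apply \eqref{sets} and \eqref{tail} with $\frac1s=\frac{1-\beta}2$:
\[
S\lesssim NR^{\frac12}+N^{\frac12}m^{\frac{1+\beta}2}R^{-\frac{k\beta}2},\qquad R>0.
\]
The two terms agree when $R^{1+k\beta}=m^{1+\beta}/N$. This choice shows that $(\alpha_\beta,q_\beta)$ is a weak pair with constant $1$, where
\begin{equation}\label{pairs}
\frac1{\alpha_\beta'}=\frac1{2(1+k\beta)},\qquad\frac1{q_\beta'}=\frac{1+\beta}{2(1+k\beta)}.
\end{equation}

\subsection{The range $p\ge4$}
Let $2\le s\le q<\infty$. H\"older's inequality in $j$ and \eqref{bessel} give $\rho_t\lesssim(\rho_{t^{q/s}})^{s/q}$ pointwise. By \eqref{l2},
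\[
\|\rho_t\|_q\lesssim\|\rho_{t^{q/s}}\|_s^{s/q}\lesssim\kappa_s(0)^{s/q}\,\|t\|_{2q/s}.
\]
For $s=2$ this is \eqref{goal} with $\alpha=p/2$ and $h=2/p$. If $q>2$ and $\alpha<q$, choose $s\in(2,q]$ with $2q/s\ge\alpha$. Then $\kappa_s(0)\lesssim1$, and there is no logarithm.

\subsection{The range $p<4$ when $d=2$}
Here $\Lambda=\lambda^{\frac1q-\frac12}$ and $\mu(\Sigma)\sim\lambda$. By H\"older's inequality, \eqref{goal} for one $q\le2$ implies \eqref{goal} for all smaller $q$, with the same $\alpha$ and $h$. The bound with $\alpha=2$ and $h=\frac12$ thus follows from the case $q=2$ just proved.

For the logarithm-free bound, note that $q_\beta=2$, and that $\alpha_\beta\to2$ as $\beta\to0$. Lemma \ref{lem:marc}, applied to $(1,1)$ and $(\alpha_\beta,2)$, gives $\|\rho_t\|_q\lesssim\lambda^{(1-\theta)/2}\|t\|_\alpha$ with $\frac1q=1-\frac\theta2$. This is \eqref{goal} with $h=0$. As $\theta\to1$ and $\beta\to0$, the pair $(\alpha,q)$ tends to $(2,2)$, so all $\alpha<2$ and $q<2$ are covered.

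\subsection{The range $p<4$ when $d\ge3$}
As $\beta$ decreases from $1$ to $0$, the exponent $2q_\beta$ increases from $p_c$ to $4$. By \eqref{pairs},
\[
\frac{d-2}{\alpha_\beta}=\frac{d-1}{q_\beta}-\frac12.
\]
This says that $\alpha_\beta=\alpha(d-1,d,2q_\beta)$, and that the points $(1/\alpha_\beta,1/q_\beta)$ fill a line segment. Lemma \ref{lem:marc} along this segment proves \eqref{goal} with $h=0$ for $p_c<p<4$.

For $2<p<p_c$, apply Lemma \ref{lem:marc} to $(1,1)$ and the pair with $\beta=1$, for which $\alpha_1'=2d$ and $q_1'=d$. Then $\theta=d/q'$, so the constant is $\lambda^{(1-\theta)/2}=\Lambda$. Also $\alpha'=2q'$, that is, $\alpha=\frac{2p}{p+2}$. This is \eqref{goal} with $h=0$. The case $p=2$ is \eqref{L1}.

Finally, let $p=p_c$, so that $(\alpha,q)=(\alpha_1,q_1)$. Order the coefficients as $t_1\ge\dots\ge t_n$, where $n=\#J\lesssim\lambda^{d-1}$, and put $t_{n+1}=0$. Since $t=\sum_j(t_j-t_{j+1})\mathbf 1_{\{1,\dots,j\}}$, the weak pair bound and summation by parts give
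\[
\int_\Omega\rho_t\,d\mu\lesssim m^{1/q'}\sum_{j=1}^n(t_j-t_{j+1})j^{1/\alpha}\le Am^{1/q'},\qquad A:=\sum_{j=1}^nt_j\,j^{-1/\alpha'}.
\]
Also $\rho_t\lesssim t_1\le A$ by \eqref{bessel}. The decreasing rearrangement of $\rho_t$ therefore satisfies $\rho_t^*(m)\lesssim A\min\{1,m^{-1/q}\}$ for $0<m<\mu(\Sigma)\sim\lambda^k$. Integrating, and then applying H\"older's inequality to $A$, we obtain
\[
\|\rho_t\|_q\lesssim(\log\lambda)^{\frac1q}A\lesssim(\log\lambda)^{\frac1q+\frac1{\alpha'}}\|t\|_\alpha=(\log\lambda)^{1-\frac1{2d}}\|t\|_\alpha.
\]
All the upper bounds of Theorems \ref{thm:main} and \ref{thm:extra} are now proved.\qed

\section{Sharpness in all dimensions}\label{sec:sharp}

Let $M=\mathbb S^d$, and let $\Sigma=\mathbb S^k$ be the great subsphere $\{x_{k+2}=\dots=x_{d+1}=0\}$. Let $\lambda^2=l(l+d-1)$ with $l\to\infty$, so that $E_\lambda$ contains the space $\mathcal H_l(\mathbb S^d)$ of spherical harmonics of degree $l$. These are the restrictions of the homogeneous harmonic polynomials of degree $l$. We recall from \cite[Chapter 1]{DX13} that $\dim\mathcal H_l(\mathbb S^n)\sim l^{n-1}$, and that every orthonormal basis $\{Y_j\}$ of $\mathcal H_l(\mathbb S^n)$ satisfies
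\begin{equation}\label{addition}
\sum_j|Y_j(x)|^2=\frac{\dim\mathcal H_l(\mathbb S^n)}{|\mathbb S^n|},\qquad x\in\mathbb S^n.
\end{equation}
Write $\delta=\delta(k,d,p)$.

\subsection{The summability exponent}
Suppose that \eqref{main} holds for some $\alpha$ and some power of $\log\lambda$. We test it with $t_j=1$.

First, let $\{f_j\}$ be an orthonormal basis of the orthogonal complement, in $\mathcal H_l(\mathbb S^d)$, of the harmonics that vanish on $\Sigma$. Restriction embeds this complement in the homogeneous polynomials of degree $l$ in $k+1$ variables, so $\#J\lesssim l^k$. The omitted harmonics contribute nothing to \eqref{addition} on $\Sigma$, so $\sum_j|f_j|^2\sim l^{d-1}$ there. It follows that
\[
d-1\le2\delta+\frac k\alpha.
\]
This gives $\alpha\le p/2$ whenever $2\delta=d-1-\frac{2k}p$, and $\alpha\le2$ when $d=2$ and $p\le4$.

The remaining case is $k=d-1\ge2$ and $p<4$. Following \cite{JWX25}, let $\{f_j\}$ be an orthonormal basis of those elements of $\mathcal H_l(\mathbb S^d)$ whose polynomials do not involve $x_{d+1}$. Restriction identifies this space with $\mathcal H_l(\mathbb S^{d-1})$, so $\#J\sim l^{d-2}$. By homogeneity, each of its elements satisfies
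\[
\|f\|_{L^2(\mathbb S^d)}^2=c_l\|f\|_{L^2(\Sigma)}^2,\qquad c_l=\int_0^\pi(\sin\varphi)^{2l+d-1}\,d\varphi\sim l^{-1/2}.
\]
Thus the $c_l^{1/2}f_j|_\Sigma$ form an orthonormal basis of $\mathcal H_l(\mathbb S^{d-1})$, and \eqref{addition} gives $\sum_j|f_j|^2\sim l^{d-3/2}$ on $\Sigma$. Hence
\[
d-\frac32\le2\delta+\frac{d-2}\alpha.
\]
For $p\le p_c$ this reads $\frac1\alpha\ge\frac12+\frac1p$, and for $p\ge p_c$ it reads $\frac{d-2}\alpha\ge\frac{4d-p-4}{2p}$. In both cases $\alpha\le\alpha(d-1,d,p)$.

\subsection{The power of $\lambda$}
The classical examples of \cite{BGT07} consist of one function, so they apply for every $\alpha$. By \eqref{addition}, the normalized zonal harmonic with pole $x_0\in\Sigma$ attains its maximum modulus, of order $l^{(d-1)/2}$, at $x_0$. On each great circle it is a trigonometric polynomial of degree at most $l$. By Bernstein's inequality it keeps half of this size within distance $1/(2l)$ of $x_0$. Its $L^p(\Sigma)$ norm is therefore $\gtrsim l^{\frac{d-1}2-\frac kp}$.

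For $k=d-1$ and $p\le p_c$, take $f=(x_1+ix_2)^l$. Since $\int_{\mathbb S^n}|x_1+ix_2|^b\sim b^{-(n-1)/2}$ for $b\ge1$,
\[
\frac{\|f\|_{L^p(\Sigma)}}{\|f\|_{L^2(\mathbb S^d)}}\sim l^{\frac{d-1}4-\frac{d-2}{2p}}.
\]
So $\delta(k,d,p)$ cannot be decreased in any case, and the proof of Theorem \ref{thm:main} is complete.\qed

\begin{thebibliography}{BHLNS19}

\bibitem[BGT07]{BGT07}
N.~Burq, P.~G\'erard, and N.~Tzvetkov.
Restrictions of the Laplace--Beltrami eigenfunctions to submanifolds.
\emph{Duke Math. J.}, 138(3):445--486, 2007.

\bibitem[BHLNS19]{BHLNS19}
N.~Bez, Y.~Hong, S.~Lee, S.~Nakamura, and Y.~Sawano.
On the Strichartz estimates for orthonormal systems of initial data with regularity.
\emph{Adv. Math.}, 354:106736, 2019.

\bibitem[Bou85]{Bou85}
J.~Bourgain.
Estimations de certaines fonctions maximales.
\emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 301:499--502, 1985.

\bibitem[Cwi77]{Cwi77}
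M.~Cwikel.
Weak type estimates for singular values and the number of bound states of Schr\"odinger operators.
\emph{Ann. of Math. (2)}, 106:93--100, 1977.

\bibitem[DX13]{DX13}
F.~Dai and Y.~Xu.
\emph{Approximation Theory and Harmonic Analysis on Spheres and Balls}.
Springer, 2013.

\bibitem[FS17a]{FS17a}
R.~L. Frank and J.~Sabin.
Restriction theorems for orthonormal functions, Strichartz inequalities, and uniform Sobolev estimates.
\emph{Amer. J. Math.}, 139:1649--1691, 2017.

\bibitem[FS17b]{FS17b}
R.~L. Frank and J.~Sabin.
Spectral cluster bounds for orthonormal systems and oscillatory integral operators in Schatten spaces.
\emph{Adv. Math.}, 317:157--192, 2017.

\bibitem[Gra14]{Gra14}
L.~Grafakos.
\emph{Classical Fourier Analysis}.
Springer, third edition, 2014.

\bibitem[HT26]{HT26}
S.~Hadama and S.~Toyoshima.
Endpoint orthonormal Strichartz estimates.
arXiv:2608.21823, 2026.

\bibitem[Hu09]{Hu09}
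R.~Hu.
$L^p$ norm estimates of eigenfunctions restricted to submanifolds.
\emph{Forum Math.}, 21(6):1021--1052, 2009.

\bibitem[JWX25]{JWX25}
C.~Jian, X.~Wang, and Y.~Xi.
Sharp spectral-cluster restriction bounds for orthonormal systems.
arXiv:2505.20657, 2025.

\bibitem[LT75]{LT75}
E.~H. Lieb and W.~E. Thirring.
Bound for the kinetic energy of fermions which proves the stability of matter.
\emph{Phys. Rev. Lett.}, 35:687--689, 1975.

\bibitem[Sog14]{Sog14}
C.~D. Sogge.
\emph{Hangzhou Lectures on Eigenfunctions of the Laplacian}.
Annals of Mathematics Studies 188, Princeton University Press, 2014.

\bibitem[Sog17]{Sog17}
C.~D. Sogge.
\emph{Fourier Integrals in Classical Analysis}.
Cambridge University Press, second edition, 2017.

\bibitem[Tac10]{Tac10}
M.~Tacy.
Semiclassical $L^p$ estimates of quasimodes on submanifolds.
\emph{Comm. Partial Differential Equations}, 35:1538--1562, 2010.

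\bibitem[WZ21]{WZ21}
X.~Wang and C.~Zhang.
Sharp endpoint estimates for eigenfunctions restricted to submanifolds of codimension 2.
\emph{Adv. Math.}, 386:107835, 2021.

\bibitem[WZ26]{WZ26}
X.~Wang and C.~Zhang.
Endpoint eigenfunction restriction estimates in codimension two.
arXiv:2609.18290, 2026.

\bibitem[Zha25]{Zha25}
Z.~Zhang.
Spectral and Schr\"odinger estimates restricted to submanifolds.
arXiv:2511.02012, 2025.

\end{thebibliography}
\end{document}
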